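\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bD}{\mathbf D}
\newcommand{\bF}{\mathbf F}
\newcommand{\bL}{\mathbf L}
\newcommand{\bN}{\mathbf N}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bvarphi}{\boldsymbol\varphi}
\newcommand{\II}{\mathbb I}
\newcommand{\PP}{\mathbb P}
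\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}

\begin{document}

\title[A vorticity criterion for two-phase flow]{A Beale--Kato--Majda criterion for two-phase flow with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two immiscible viscous incompressible fluids with surface tension in a bounded three-dimensional container. For arbitrary positive densities and viscosities we show that a smooth solution persists as long as its vorticity belongs to $L^1_tL^\infty_x$, or merely to $L^1_t\dot B^0_{\infty,\infty}$. No a priori bound on the interface is assumed: the condition on the vorticity alone excludes blow-up of the curvature, pinch-off and collisions. The proof bounds the solution by a power of $\exp\int_0^t\|\nabla\bu\|_{L^\infty}\dd s$.
\end{abstract}

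\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a smooth bounded domain which is filled by two fluids. One of them occupies finitely many drops $\Omega_-(t)\Subset\Omega$, the other one occupies the connected set $\Omega_+(t)=\Omega\setminus\overline{\Omega_-(t)}$. Their motion is governed by
\begin{equation}\label{eq:NS}
\begin{aligned}
\varrho(\partial_t\bu+\bu\cdot\nabla\bu)=\Div(2\mu\bD\bu-\pi\II),\quad \Div\bu&=0&&\text{in }\Omega_\pm(t),\\
-\jump{2\mu\bD\bu-\pi\II}\nu=\sigma\kappa\nu,\quad V=\bu\cdot\nu,\quad\jump{\bu}&=0&&\text{on }\Gamma(t)=\partial\Omega_-(t),\\
\bu&=0&&\text{on }\partial\Omega.
\end{aligned}
\end{equation}
Density and viscosity take constant values $\varrho_\pm>0$ and $\mu_\pm>0$ in $\Omega_\pm(t)$, and $\sigma>0$ is the surface tension. The unit normal $\nu$ points into $\Omega_+(t)$, $\kappa=-\Div_\Gamma\nu$ is the curvature, $V$ is the normal velocity and $\jump f=f^+-f^-$. Our goal is the implication
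\begin{equation}\label{eq:BKM}
\int_0^T\|\curl\bu\|_{L^\infty(\Omega)}\dd t<\infty\quad\Longrightarrow\quad\text{the solution extends beyond }T
\end{equation}
for smooth solutions on a finite interval $[0,T)$, without any further hypothesis on $\Gamma(t)$.

For a single homogeneous fluid \eqref{eq:BKM} is the criterion of Beale, Kato and Majda \cite{BKM}. The vorticity may be replaced by the symmetric gradient \cite{Po}, and $L^\infty$ by $\dot B^0_{\infty,\infty}$ \cite{KOT}. Local well-posedness of \eqref{eq:NS} is known in various settings, see \cite{De,PS1,KPW} and the monograph \cite{PS2}, whereas the global varifold solutions from \cite{Ab} carry little information on the interface. The result closest to \eqref{eq:BKM} is due to K\"ohne, Pr\"uss and Wilke \cite{KPW}. They continue a solution provided that, for some $q>5$ and uniformly in time, the velocity is bounded in $W^{2-2/q,q}$, the interface is bounded in $W^{3-2/q,q}$, and a ball condition holds. Loss of regularity of the velocity, loss of regularity of the interface and changes of topology thus appear as separate obstructions.

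Criteria in the spirit of \eqref{eq:BKM} have been studied intensively for the Euler equations with a free boundary, see \cite{Gin,IPTT} without and \cite{JL,LZ,HLY} with surface tension. All of them contain additional conditions on the surface. For one fluid bordering on vacuum this cannot be avoided. Smooth flows can self-intersect even in the presence of viscosity \cite{CCFGG,CS,GG}, and a cavity in an ideal capillary fluid can collapse with bounded vorticity \cite{LY}. A second fluid is known to prevent such splashes in the planar inviscid case, as long as the solution is assumed to stay regular \cite{FIL}. For \eqref{eq:NS} we are not aware of an earlier criterion in terms of the velocity alone, even with $\nabla\bu$ in place of $\curl\bu$.

We prove \eqref{eq:BKM} in Theorem \ref{thm:BKM}. It is a consequence of the estimate
\begin{equation}\label{eq:aim}
\|\bu(t)\|_{W^{5/3,6}(\Omega_\pm(t))}+\|\Gamma(t)\|_{W^{8/3,6}}\le C\exp\Big(m\int_0^t\|\nabla\bu\|_{L^\infty}\dd s\Big),
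\end{equation}
which is made precise in Theorem \ref{thm:main}. The single exponential is essential, since it can be combined with a logarithmic inequality. We also obtain a lower bound for the rate of blow-up. We do not address the question of whether singularities actually occur.

There are two obstacles on the way to \eqref{eq:aim}. First, transporting the curvature requires two derivatives of $\bu$, while the capillary force in turn contains the curvature. We estimate the interface by duality instead, as Kiselev and Nazarov \cite{KN} did for drift-diffusion equations. In a frame attached to a particle on $\Gamma(t)$ we test with explicit Stokes flows which solve the flat transmission problem for every viscosity ratio. All viscous errors are then bounded by $\|\nabla\bu\|_{L^\infty}$ times the flatness of the interface. This controls $\Gamma(t)$ in $C^{1,7/8}$ by a Lebesgue norm of $\bu$ (Section \ref{sec:interface}).

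Second, the jumps of $\varrho$ and $\mu$ produce singular sources in the vorticity equation, and the constants in elliptic estimates depend on the unknown geometry. Following Hoff \cite{Ho} we work with the acceleration. We complete its energy by two functionals of $\bu$ in such a way that the resulting Gronwall inequality has the coefficient $C(1+\|\nabla\bu\|_{L^\infty})$, with $C$ independent of the geometry (Section \ref{sec:acc}). The interface enters only through an additive term, whose power is low enough to close both estimates. Campanato's method and maximal regularity then lead to \eqref{eq:aim} (Section \ref{sec:higher}). The required facts on flat interfaces are collected in Section \ref{sec:flat}.

\section{Preliminaries}

\subsection{Conventions}
The notation $f\lesssim g$, or $f=O(g)$, stands for $|f|\le Cg$. Constants may depend on $\Omega$, $\varrho_\pm$, $\mu_\pm$, $\sigma$, $T$ and the solution at time $0$. They never depend on the small parameter $\eps$ used in some proofs, unless they are absorbed in the symbol $P$ from Section \ref{sec:moving}. Throughout,
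\[
\alpha=\tfrac78 .
\]
We write $\|\cdot\|_q$ for the spatial $L^q$-norm, $[\,\cdot\,]_\alpha$ for the H\"older semi-norm with respect to the Euclidean distance, and $\langle y\rangle=1+|y|$. Points are split as $y=(y',y_3)$, and $Z_r=B'_r\times(-r,r)$ with the disc $B_r'\subset\R^2$. We fix $\chi\in C_c^\infty(Z_1)$ with $\chi=1$ in $Z_{1/2}$, and set $\chi_R(y)=\chi(y/R)$ and $\chi_R(y')=\chi_R(y',0)$. Finally, $(\nabla\bv)_{ij}=\partial_jv_i$, the symmetric part of $\nabla\bv$ is $\bD\bv$, and $\PP=\II-\nu\otimes\nu$.

\subsection{Function spaces}
Functions on $\Omega$ are extended by zero unless stated otherwise. With the Littlewood--Paley projections $\Delta_j$ on $\R^3$ we have
\[
\|f\|_{\dot B^0_{\infty,\infty}}:=\sup_{j\in\mathbb Z}\|\Delta_jf\|_\infty\lesssim\|f\|_{\mathrm{BMO}(\R^3)}\lesssim\|f\|_\infty .
\]
Let $\gamma_s$ be the Gaussian with $\hat\gamma_s(\xi)=e^{-s^2|\xi|^2}$. For a compactly supported Lipschitz field $\bu$ on $\R^3$ we put
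\[
S(x)=\int_0^\infty|\nabla\bu*\gamma_s(x)|^2\dd s,\qquad \tilde S(x)=\int_{\R^3}\frac{|\bu(x)-\bu(y)|^2}{|x-y|^4}\dd y,\qquad Y=\|S\|_2 .
\]
Both $\|S\|_2$ and $\|\tilde S\|_2$ are comparable to $\|(-\Delta)^{1/4}\bu\|_4^2$. This is the Littlewood--Paley theorem for $S$, and Stein's characterisation of potential spaces \cite{St1} for $\tilde S$. The extension argument in part (a) below is that of Brezis and Nguyen \cite{BN}.

\begin{lemma}\label{lem:Y}
Let $\bu$ be as above with $\Div\bu=0$, and let $\bL=\nabla\bu$.
\begin{enumerate}
\item[(a)] For $k=2,3$ and $\theta\in W^{1,2}(\R^3)$ we have $\big|\int\theta\tr\bL^k\dd x\big|\lesssim\|\bL\|_\infty^{k-2}\,Y\,\|\nabla\theta\|_2$.
\item[(b)] If $\bu$ depends on time, and both $\bu$ and $\ba=\partial_t\bu+\bu\cdot\nabla\bu$ are Lipschitz in space, uniformly in time and with support in a fixed compact set, then $\ddt Y^2\lesssim\|\bL\|_\infty(Y^2+\|\ba\|_2^2)$.
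\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $\theta\in C_c^\infty$. Put $\Theta(x,s)=\theta*\gamma_s(x)$ and $\mathbf U(x,s)=\bu*\gamma_s(x)$. Then $|\nabla_{x,s}\Theta|$ is bounded by a multiple of the maximal function of $|\nabla\theta|$, and $|\nabla_{x,s}\mathbf U|\lesssim\|\bL\|_\infty$. As $\nabla_{x,s}\gamma_s$ has mean zero in $x$, the Cauchy--Schwarz inequality gives $\int_0^\infty|\nabla_{x,s}\mathbf U|^2\dd s\lesssim\tilde S(x)$. By Stokes' theorem,
\[
\Big|\int\theta\det\bL\dd x\Big|=\Big|\int_{\R^3\times(0,\infty)}\mathrm d\Theta\wedge\mathrm dU_1\wedge\mathrm dU_2\wedge\mathrm dU_3\Big|\lesssim\|\bL\|_\infty\|\nabla\theta\|_2\|\tilde S\|_2 .
\]
Replacing one $\mathrm dU_i$ by $\mathrm dx_i$ gives the same bound, without the factor $\|\bL\|_\infty$, for the principal $2\times2$ minors. Since $\tr\bL=0$, their sum is $-\frac12\tr\bL^2$, and $\tr\bL^3=3\det\bL$.

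(b) The flow of $\bu$ preserves volume. Hence, with $D_t=\partial_t+\bu\cdot\nabla$,
\[
D_t(\bL*\gamma_s)(x)=\nabla\ba*\gamma_s(x)+\int(\bu(y)-\bu(x))\otimes\nabla^2\gamma_s(x-y)(\bu(x)-\bu(y))\dd y .
\]
We could insert $\bu(x)$ in the first factor because $\Div\bu=0$. Since $\int_0^\infty|\nabla^2\gamma_s(z)|\dd s=c|z|^{-4}$, it follows that
\[
D_tS=2\int_0^\infty(\bL*\gamma_s):(\nabla\ba*\gamma_s)\dd s+O(\|\bL\|_\infty\tilde S).
\]
The integral is a bilinear Fourier multiplier applied to $(\bL,\ba)$, with symbol $c\,\zeta(|\xi|^2+|\zeta|^2)^{-1/2}$. This symbol is homogeneous of degree $0$ and smooth away from the origin, so the operator maps $L^\infty\times L^2$ into $L^2$ by the Coifman--Meyer theorem \cite{CM}. We conclude with $\ddt Y^2=2\int S\,D_tS\dd x$.
\end{proof}

\subsection{Parametrisation of the interface}
In this subsection $\Gamma=\partial\Omega_-$ is a smooth closed surface of area $|\Gamma|\lesssim1$. Given $z\in\Gamma$ and a rotation $\cQ$ with $\cQ e_3=\nu(z)$, we call $x=z+\cQ y$ \emph{tangent coordinates} at $z$.

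\begin{lemma}\label{lem:chart}
There is an absolute constant $\eps_0>0$ such that the following holds whenever $[\nu]_\alpha\le M$ and $Mr^\alpha\le\eps_0$.
\begin{enumerate}
\item[(a)] In tangent coordinates at any $z\in\Gamma$ we have $\Omega_-\cap Z_r=\{y\in Z_r:y_3<h(y')\}$, where $h(0)=0$, $\nabla h(0)=0$ and $[\nabla h]_\alpha\lesssim M$.
\item[(b)] There is an extension $\bN$ of $\nu$ to $\Omega_-$ with $\|\nabla\bN\|_q\lesssim r^{1/q-1}$ for $q=3$ and $q=6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $\Gamma\cap Z_r$ we have $|\nu-e_3|\le2\eps_0$. A vertical segment in $Z_r$, traversed upwards, can therefore only pass from $\Omega_-$ to its complement, and so it meets $\Gamma$ at most once. The local graph through the origin has slope $O(\eps_0)$. It cannot reach the top or the bottom of $Z_r$, and hence extends over $B_r'$.

(b) Let $d=\dist(\cdot,\Gamma)$. We multiply the Whitney extension of $\nu$, cf.~\cite[Chapter VI]{St2}, by $(1-d/r)_+$ and obtain $|\nabla\bN|\lesssim r^{-\alpha}d^{\alpha-1}\mathbf 1_{\{d<r\}}$. For $s\le r$, an $s$-separated subset of $\Gamma$ has $O(s^{-2})$ points by (a). Thus $|\{d<s\}|\lesssim s$, and the claim follows from $6(1-\alpha)<1$.
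\end{proof}

Let $\bF=\mathbf 1_{\Omega_-}((\Div\bN)\II-\nabla\bN^\top)$. For fields which are smooth on $\overline{\Omega_-}$ we have
\begin{gather}
\int_\Gamma\Div_\Gamma\bv=\int_{\Omega_-}\bF:\nabla\bv\dd x,\label{eq:F}\\
\Big|\int_\Gamma\big(\tr(\PP\nabla\bv)\tr(\PP\nabla\bw)-\tr(\PP\nabla\bv\,\PP\nabla\bw)\big)\Big|\lesssim\int_{\Omega_-}|\nabla\bN||\nabla\bv||\nabla\bw|\dd x.\label{eq:null}
\end{gather}
The first relation is the divergence theorem for $\bN\Div\bv-(\bN\cdot\nabla)\bv$. The second is Stokes' theorem for $\sum\epsilon_{ijk}N_i\,\mathrm dv_j\wedge\mathrm dw_k$, whose restriction to $\Gamma$ is the integrand on the left.

\subsection{Solutions}\label{sec:sol}
A solution of \eqref{eq:NS} on $[0,T)$ is called \emph{smooth} if the interface is smooth in space and time and $\bu,\pi$ are smooth up to the boundary of each phase. It is called \emph{strong} if, after flattening the interface, it has locally the regularity expressed by the norms in Section \ref{sec:maxreg}. We use the following case of the existence theorem in \cite[Section 4]{KPW}. Let $\Gamma_0\subset\Omega$ be an embedded interface of class $W^{8/3,6}$. Let $\bu_0\in W^{5/3,6}(\Omega\setminus\Gamma_0)$ be continuous and solenoidal, with $\bu_0|_{\partial\Omega}=0$ and $\PP\jump{\mu\bD\bu_0}\nu=0$. Then there is a unique strong solution with these data on some time interval. Strong solutions regularise instantaneously (see \cite{KPW} and \cite[Chapter 9]{PS2}), which is why we state our results for smooth ones.

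For a smooth solution we normalise $\int_\Omega\pi\dd x=0$ and set
\[
\ba=D_t\bu,\qquad\bL=\nabla\bu,\qquad\Lambda(t)=1+\|\bL(t)\|_\infty,\qquad K(t)=2\exp\int_0^t\Lambda\dd s .
\]
Both $\bu$ and $\ba$ are continuous across $\Gamma$ and vanish on $\partial\Omega$. Every piecewise smooth Lipschitz field $\bvarphi$ vanishing on $\partial\Omega$ satisfies
\begin{equation}\label{eq:weak}
\int_\Omega\varrho\,\ba\cdot\bvarphi\dd x+\int_\Omega(2\mu\bD\bu-\pi\II):\nabla\bvarphi\dd x+\sigma\int_\Gamma\Div_\Gamma\bvarphi=0 .
\end{equation}
The choice $\bvarphi=\bu$ yields the energy bound. Since the flow map at time $t$ is $K(t)$-bi-Lipschitz, we have altogether
\begin{equation}\label{eq:energy}
\|\bu(t)\|_2+|\Gamma(t)|\lesssim1,\qquad\dist(\Gamma(t),\partial\Omega)\ge\frac{d_0}{K(t)},\qquad d_0:=\dist(\Gamma(0),\partial\Omega).
\end{equation}
We also recall that $D_t\nu=-\PP\bL^\top\nu$, so that $|D_t\nu|\le\Lambda$.

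\section{The Stokes equations with a flat interface}\label{sec:flat}

\subsection{Test functions}
Let $A=(-\Delta')^{1/2}$ on $\R^2$. We consider real Schwartz functions $\psi$ with Fourier support in $\{\frac14\le|\xi|\le2\}$, and set $\|\psi\|_*=\|\hat\psi\|_{C^{30}}$. Such functions annihilate polynomials, and
\begin{equation}\label{eq:semigroup}
\|A\psi\|_*\lesssim\|\psi\|_*,\qquad\|e^{-sA}\psi\|_*\lesssim e^{-s/8}\|\psi\|_*\quad(s\ge0).
\end{equation}
With $\Psi=(1+|y_3|A)e^{-|y_3|A}A^{-3}\psi$ and $R\ge1$ we define the solenoidal fields
\[
\bphi=\curl(\partial_2\Psi,-\partial_1\Psi,0),\qquad\bphi_R=\curl\big(\chi_R(\partial_2\Psi,-\partial_1\Psi,0)\big).
\]

\begin{lemma}\label{lem:test}
Let $\|\psi\|_*\le1$. Then $\bphi$ and $\bphi_R$ are of class $C^{1,1}$ and
\begin{gather*}
|\bphi|+|\nabla\bphi|\lesssim\langle y\rangle^{-10},\qquad|\bphi-\bphi_R|+|\nabla(\bphi-\bphi_R)|\lesssim R^{-4}\langle y\rangle^{-10},\\
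|\bD\bphi|\lesssim|y_3|\langle y\rangle^{-10},\qquad|\partial_3\phi_3+y_3A\psi|\lesssim y_3^2\langle y'\rangle^{-10}.
\end{gather*}
Let $\mu_0=\mu_\pm$ for $\pm y_3>0$ and $\bar\mu=2(\mu_++\mu_-)$. Then every solenoidal Lipschitz field $\bv$ on $\R^3$ satisfies
\begin{equation}\label{eq:dual}
\int_{\R^3}2\mu_0\bD\bv:\bD\bphi\dd y=\bar\mu\int_{\R^2}\psi(y')\,v_3(y',0)\dd y' .
\end{equation}
\end{lemma}

\begin{proof}
The function $(1+|s|)e^{-|s|}$ is of class $C^{2,1}$. By the support condition on $\hat\psi$, the derivatives of $\Psi$ which occur here are $O(\langle y\rangle^{-20})$ in both half spaces. This gives the first two bounds. Explicitly,
\[
\bphi'=-y_3\nabla'e^{-|y_3|A}A^{-1}\psi,\qquad\phi_3=(1+|y_3|A)e^{-|y_3|A}A^{-1}\psi .
\]
Hence $\partial_3\phi_3=-y_3Ae^{-|y_3|A}\psi$, and $\bD\bphi=0$ on $\{y_3=0\}$. The other two bounds follow. In both half spaces $\Delta\bphi=\nabla q$ with $q=2\operatorname{sgn}(y_3)e^{-|y_3|A}\psi$. The left-hand side of \eqref{eq:dual} equals $\int\mu_0(2\bD\bphi-q\II):\nabla\bv\dd y$, and integration by parts leaves only $\int_{\R^2}\jump{\mu_0q}v_3\dd y'$.
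\end{proof}

\subsection{Decay estimates}
The next lemma is proved by tangential differentiation, as is customary for laminates \cite{CKV}. The test functions with a Bogovski\u\i\ correction are those used by Breit \cite[proof of Theorem 3.1]{Br} at a flat wall.

\begin{lemma}\label{lem:decay}
Let $\mu_0=\mu_0(y_3)$ be measurable with values in $\{\mu_+,\mu_-\}$. Suppose that $\bv\in W^{1,2}(B_s)$ is solenoidal and that $\int\mu_0\bD\bv:\bD\bvarphi\dd y=0$ for all solenoidal $\bvarphi\in W^{1,2}_0(B_s)$. Then
\[
\int_{B_{\theta s}}|\nabla\bv|^2\dd y\lesssim\theta^2\int_{B_s}|\nabla\bv|^2\dd y\qquad(0<\theta<1).
\]
\end{lemma}

\begin{proof}
We may assume $s=1$ and $\theta\le\frac14$. Let $\zeta$ be a cut-off between $B_{s_1}$ and $B_{s_2}$, and let $\mathrm{Bog}$ be the Bogovski\u\i\ operator on $B_{s_2}$, cf.~\cite[Section III.3]{Ga}. We test with $\zeta^2\bv-\mathrm{Bog}(\nabla\zeta^2\cdot\bv)$ and apply Korn's inequality to $\zeta\bv$. This gives
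\[
\int_{B_{s_1}}|\nabla\bv|^2\dd y\le\frac12\int_{B_{s_2}}|\nabla\bv|^2\dd y+\frac C{(s_2-s_1)^2}\int_{B_{s_2}}|\bv|^2\dd y .
\]
The first term on the right is removed by \cite[Chapter V, Lemma 3.1]{Gi}. Difference quotients in $y'$ solve the same system. Hence $\|(\nabla')^k\nabla\bv\|_{L^2(B_{1/2})}\lesssim\|\nabla\bv\|_{L^2(B_1)}$ for $k\le2$. Sobolev's embedding in two dimensions yields
\[
\int_{-1/4}^{1/4}\sup_{|y'|<1/4}|\nabla\bv(y',y_3)|^2\dd y_3\lesssim\int_{B_1}|\nabla\bv|^2\dd y,
\]
which implies the claim.
\end{proof}

\subsection{Maximal regularity}\label{sec:maxreg}
Let $I=(-1,0)$ and $\dot\R^3=\{y_3\ne0\}$. We abbreviate $L^q(I;E)$ by $L^qE$ and put
\[
\cW^s=W^{s/2,6}(I;L^6(\R^2))\cap L^6(I;W^{s,6}(\R^2)).
\]
By $\dot W^{-1,6}$ we denote the dual of $\dot W^{1,6/5}$. It contains the compactly supported $L^2$-functions of mean zero, with norm $\lesssim\|\cdot\|_2$. For a velocity $\bv$ with $\jump\bv=0$, a pressure $p$ and a height $h$ we define
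\begin{align*}
X(\bv,p,h)={}&\|\partial_t\bv\|_{L^6L^6}+\|\bv\|_{L^6W^{2,6}(\dot\R^3)}+\|\nabla p\|_{L^6L^6(\dot\R^3)}+\|\jump p\|_{\cW^{5/6}}\\
&+\|\partial_th\|_{\cW^{11/6}}+\|h\|_{L^6W^{17/6,6}}.
\end{align*}
The trace and mixed derivative theorems, cf.~\cite{PS2}, show that $X$ dominates
\begin{equation}\label{eq:traces}
\|(\bv,\nabla h)\|_{\cW^{11/6}}+\|(\nabla\bv^+,\nabla\bv^-,\nabla^2h)\|_{\cW^{5/6}}+\|\bv\|_{L^\infty W^{5/3,6}(\dot\R^3)}+\|h\|_{L^\infty W^{8/3,6}} .
\end{equation}
Suppose that the triple is piecewise smooth, has compact support in space and vanishes near $t=-1$. With $\varrho=\varrho_\pm$ and $\mu=\mu_\pm$ for $\pm y_3>0$, the result of Pr\"uss and Simonett (\cite[Theorem 5.1]{PS1}; see also \cite[Section 3.1]{KPW}) gives
\begin{equation}\label{eq:MR}
\begin{aligned}
X(\bv,p,h)\lesssim{}&\|\varrho\partial_t\bv-\mu\Delta\bv+\nabla p\|_{L^6L^6(\dot\R^3)}+\|\Div\bv\|_{L^6W^{1,6}(\dot\R^3)}+\|\partial_t\Div\bv\|_{L^6\dot W^{-1,6}}\\
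&+\|\jump{2\mu\bD\bv-p\II}e_3+\sigma\Delta h\,e_3\|_{\cW^{5/6}}+\|\partial_th-v_3\|_{\cW^{11/6}} .
\end{aligned}
\end{equation}
For one fluid in $\Omega$ with $\bv|_{\partial\Omega}=0$, the corresponding estimate holds with $\Omega$ in place of $\dot\R^3$ and all terms on the interface omitted, see \cite[Chapter 7]{PS2}.

We shall use two product estimates. The first is the tame estimate
\begin{equation}\label{eq:moser}
\|fg\|_{\cW^{11/6}}\lesssim\|f\|_{L^\infty}\|g\|_{\cW^{11/6}}+\|g\|_{L^\infty}\|f\|_{\cW^{11/6}}.
\end{equation}
The second says that parabolic H\"older functions are pointwise multipliers of $\cW^{5/6}$:
\begin{equation}\label{eq:mult}
\|fg\|_{\cW^{5/6}}\lesssim\|f\|_{L^\infty}\|g\|_{\cW^{5/6}}+\|f\|_{C^{\alpha/2,\alpha}_{t,y}}\|g\|_{L^6L^6}.
\end{equation}
It follows directly from the Slobodeckij norms, since $\alpha>\frac56$.

\section{The Navier--Stokes equations with a moving interface}\label{sec:moving}

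Our results are the following two theorems.

\begin{theorem}\label{thm:main}
Let $(\bu,\pi,\Gamma)$ be a smooth solution of \eqref{eq:NS} on $[0,T)$ with $T<\infty$. There are constants $C,m\ge1$, depending only on $\Omega,\varrho_\pm,\mu_\pm,\sigma,T$ and the solution at time $0$, such that for all $t\in[T/2,T)$ the following holds with $P=CK(t)^m$.
\begin{enumerate}
\item[(a)] We have $\dist(\Gamma(t),\partial\Omega)\ge1/P$. There is $\delta\ge1/P$ such that, in tangent coordinates at any of its points, $\Gamma(t)\cap Z_\delta$ is the graph of a function $h$ with $\|\nabla h\|_\infty\le1$ and $\|h\|_{W^{8/3,6}(B'_\delta)}\le P$.
\item[(b)] We have $\|\bu(t)\|_{W^{5/3,6}(\Omega_\pm(t))}+\|\nabla\bu(t)\|_{C^{0,1/6}(\Omega_\pm(t))}\le P$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:BKM}
Let $(\bu,\pi,\Gamma)$ be a smooth solution of \eqref{eq:NS} on $[0,T)$ with $T<\infty$. If
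\begin{equation}\label{eq:crit}
\int_0^T\|\curl\bu\|_{\dot B^0_{\infty,\infty}}\dd t<\infty\qquad\text{or}\qquad\int_0^T\|\bD\bu\|_{\dot B^0_{\infty,\infty}}\dd t<\infty,
\end{equation}
then it extends beyond $T$ as a strong solution. In particular, \eqref{eq:BKM} holds. If the solution cannot be extended, then there is a constant $C$ such that
\begin{equation}\label{eq:rate}
\int_0^t\|\nabla\bu\|_\infty\dd s\ge\frac1m\log\frac1{T-t}-C\qquad(T/2\le t<T).
\end{equation}
\end{theorem}

By \eqref{eq:rate}, every singularity satisfies $\limsup_{t\uparrow T}(T-t)\|\nabla\bu(t)\|_\infty\ge1/m$. The rate $(T-t)^{-1}$ is the one of the self-similar pinch-off computed numerically in \cite{LS}.

In Sections \ref{sec:interface}--\ref{sec:higher} we fix $\bar t\in[T/2,T)$, work on $[0,\bar t]$ and write $K=K(\bar t)$. The letter $P$ denotes any quantity of the form $CK^m$, where $C$ and $m$ do not depend on $\bar t$ and may change from line to line. We set
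\[
G=\sup_{t\le\bar t}[\nu(t)]_\alpha,\qquad U=1+\sup_{t\le\bar t}\|\bu(t)\|_{24}.
\]

\subsection{Estimates for the interface}\label{sec:interface}

\begin{proposition}\label{prop:geo}
We have $G\le PU$.
\end{proposition}

\begin{proof}
Let $0<\eps\le\min\{\eps_0,d_0/2,1/8\}$, and let $J=[t_0,t_1]\subset[0,\bar t]$ satisfy $\int_J\Lambda\dd t\le\eps^{10}$. We define
\[
M=\sup_J[\nu]_\alpha+U+K,\qquad r=(\eps/M)^{1/\alpha},\qquad H=[\nu(t_0)]_\alpha+U+\eps M,
\]
and claim that
\begin{equation}\label{eq:claim}
[\nu(t_*)]_\alpha\lesssim H\qquad\text{for all }t_*\in J .
\end{equation}
For a fixed small $\eps$ this yields $\sup_J[\nu]_\alpha\le C([\nu(t_0)]_\alpha+U+K)$. Since $[0,\bar t]$ is the union of at most $1+\eps^{-10}\log K$ such intervals, the proposition follows by iteration. Note that Lemma \ref{lem:chart} applies on $J$. Its cylinders lie in $\Omega$ by \eqref{eq:energy}, because $r\le\eps/K$.

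\smallskip
\emph{Step 1: A moving frame.} Let $x(t)\in\Gamma(t)$ be a particle trajectory. Solving $\dot\cQ=(\dot\nu\otimes\nu-\nu\otimes\dot\nu)\cQ$ along it, we find rotations with $\cQ(t)e_3=\nu(t,x(t))$ and $|\dot\cQ|\lesssim\Lambda$. For $0<\ell\le\eps r$ we use the coordinates $x=x(t)+\ell\cQ(t)y$ and put
\[
R=r/\ell\ge1/\eps,\qquad\eta=M\ell^\alpha=\eps R^{-\alpha},\qquad\text{so that}\quad R^{-2}\le\eta\le\eps .
\]
In $Z_R$ the interface is a graph $y_3=h(t,y')$ with
\begin{equation}\label{eq:flat}
|h|+|y'||\nabla h|\lesssim\eta|y'|^{1+\alpha}.
\end{equation}
The field $\bv(t,y)=\ell^{-1}\cQ^\top(\bu(t,x)-\bu(t,x(t)))$ is solenoidal and $\Lambda$-Lipschitz on $\R^3$. In the new coordinates the particles move with velocity $\bb=\bv+\dot\cQ^\top\cQ y$, and $|\bb|+|y||\nabla\bb|\lesssim\Lambda|y|$. Hence
\begin{equation}\label{eq:kin}
\partial_th=(b_3-\bb'\cdot\nabla h)(t,y',h)=b_3(t,y',0)+O(\Lambda\eta|y'|^{1+\alpha}).
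\end{equation}

\smallskip
\emph{Step 2: Testing the equation.} We show that every $\psi_*$ as in Section \ref{sec:flat} satisfies
\begin{equation}\label{eq:coef}
\Big|\int_{\R^2}\chi_R\,h(t_*)\,\psi_*\dd y'\Big|\lesssim H\ell^\alpha\|\psi_*\|_* .
\end{equation}
Let $\|\psi_*\|_*=1$. For $t\in[t_0,t_*]$ define
\[
\psi(t)=\exp\Big(-\frac{\sigma(t_*-t)}{\bar\mu\ell}A\Big)\psi_*,\qquad \omega(t)=\exp\Big(-\frac{\sigma(t_*-t)}{8\bar\mu\ell}\Big).
\]
By \eqref{eq:semigroup} we have $\|\psi\|_*+\ell\|\partial_t\psi\|_*\lesssim\omega$. Let $\bphi_R(t)$ be the field associated with $\psi(t)$. We insert $\bvarphi(t,x)=\cQ\bphi_R(t,y)$ in \eqref{eq:weak} and divide by $\ell^2$. The pressure drops out.

The viscous term becomes $\int2\mu\bD\bv:\bD\bphi_R\dd y$. In $Z_R$ the functions $\mu$ and $\mu_0$ differ only between the graph and the plane $y_3=0$. Lemma \ref{lem:test} and \eqref{eq:flat} therefore give
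\begin{equation}\label{eq:visc}
\ell^{-2}\int2\mu\bD\bu:\nabla\bvarphi\dd x=\bar\mu\int_{\R^2}\psi\,v_3(y',0)\dd y'+O(\omega\Lambda\eta).
\end{equation}
On the graph we have, again by Lemma \ref{lem:test},
\[
\Div_\Gamma\bphi=-\nu\cdot\bD\bphi\,\nu=hA\psi+O\big(\omega(h^2+|h||\nabla h|)\langle y'\rangle^{-10}\big).
\]
The area element is $1+O(|\nabla h|^2)$, and the cut-offs cause errors of order $\omega R^{-4}\le\omega\eta^2$. Thus
\begin{equation}\label{eq:surf}
\ell^{-2}\sigma\int_\Gamma\Div_\Gamma\bvarphi=\frac\sigma\ell\int_{\R^2}\chi_RhA\psi\dd y'+O(\omega\ell^{-1}\eta^2).
\end{equation}
For the inertial term let $\mathcal I=\ell^{-2}\int\varrho\,\bu\cdot\bvarphi\dd x$. We have
\[
D_t\bvarphi=\dot\cQ\bphi_R+\cQ(\partial_t\bphi_R+\bb\cdot\nabla\bphi_R)=O\big(\omega(\Lambda+\ell^{-1})\langle y\rangle^{-9}\big).
\]
We use $D_t\varrho=0$ and H\"older's inequality, noting that $3\cdot\frac{23}{24}-2=\alpha$ and $U\ell^\alpha\le\eta$. This gives
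\begin{equation}\label{eq:inertia}
|\mathcal I|\lesssim U\ell^\alpha,\qquad\ell^{-2}\int\varrho\,\ba\cdot\bvarphi\dd x=\ddt\mathcal I+O\big(\omega(\Lambda\eta+\ell^{-1}U\ell^\alpha)\big).
\end{equation}
Finally, let $\beta=\int\chi_Rh\psi\dd y'$. Since $\psi$ annihilates the linear function $b_3-v_3$, it follows from \eqref{eq:kin} and the equation for $\psi$ that
\[
\bar\mu\ddt\beta=\bar\mu\int\psi\,v_3(y',0)\dd y'+\frac\sigma\ell\int\chi_RhA\psi\dd y'+O(\omega\Lambda\eta).
\]
The left-hand sides of \eqref{eq:visc}, \eqref{eq:surf} and the identity in \eqref{eq:inertia} add up to zero. Consequently,
\[
\Big|\ddt(\bar\mu\beta+\mathcal I)\Big|\lesssim\Lambda\eta+\frac\omega\ell\,(\eta^2+U\ell^\alpha).
\]
We integrate over $[t_0,t_*]$. Since $\int\omega\ell^{-1}\dd t\lesssim1$, $|\beta(t_0)|\lesssim[\nu(t_0)]_\alpha\ell^\alpha$ and $\eta^2\le\eps M\ell^\alpha$, we arrive at \eqref{eq:coef}.

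\smallskip
\emph{Step 3: Nearby points.} We now freeze the time $t_*$. Let $z\in\Gamma$, and let $f$ be the graph function in the unscaled tangent coordinates at $z$. Then $\tilde f=\chi_rf$ satisfies $[\nabla\tilde f]_\alpha\lesssim M$ on $\R^2$. We take a Littlewood--Paley kernel $k$ with Fourier support in $\{\frac12\le|\xi|\le2\}$ and write
\[
\nabla\tilde f=\sum_{\ell\in2^{\mathbb Z}}f_\ell,\qquad f_\ell=\nabla\tilde f*\ell^{-2}k(\cdot/\ell).
\]
For every $\ell$ we have $|f_\ell|+\ell|\nabla f_\ell|\lesssim M\ell^\alpha$. We claim the better bound
\begin{equation}\label{eq:LP}
|f_\ell(x')|+\ell|\nabla f_\ell(x')|\lesssim H\ell^\alpha\qquad\text{if }|x'|\le r/4\text{ and }\ell\le\eps r .
\end{equation}
Indeed, the Taylor remainder $e(\xi)=\ell^{-1}(\tilde f(x'+\ell\xi)-\tilde f(x'))-\nabla f(x')\cdot\xi$ satisfies $|e|\lesssim\eta|\xi|^{1+\alpha}$, and
\[
f_\ell(x')=\int e(\xi)\nabla k(-\xi)\dd\xi,\qquad\ell\nabla f_\ell(x')=\int e(\xi)\nabla^2k(-\xi)\dd\xi .
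\]
Consider the frame of Step 1 for the particle located at $x=(x',f(x'))$ at time $t_*$. In this frame the tangent vector $(\xi,\nabla f(x')\cdot\xi)$ has coordinates $(B\xi,0)$, where the matrix $B$ satisfies $|\xi|\le|B\xi|\le2|\xi|$. For $|\xi|\le R/8$, the point of $\Gamma$ above $x'+\ell\xi$ thus has coordinates
\[
y'=B\xi+O(|e(\xi)|),\qquad y_3=\lambda e(\xi),\qquad\text{where }\lambda=(1+|\nabla f(x')|^2)^{-1/2}\ge\tfrac12 .
\]
By \eqref{eq:flat} this means that $\lambda e(\xi)=h(t_*,B\xi)+O(\eta^2|\xi|^{1+2\alpha})$. The region $|\xi|>R/8$ contributes $O(\eta R^{-2})=O(\eta^2)$ to the integrals. After the substitution $y'=B\xi$ we may apply \eqref{eq:coef} to the components of $\nabla^jk(-B^{-1}y')$ for $j=1,2$. This proves \eqref{eq:LP}.

For $d=|x'|\le\eps^9r$ we deduce
\[
|\nabla f(x')-\nabla f(0)|\lesssim\sum_{\ell\le d}H\ell^\alpha+\sum_{d<\ell\le\eps r}Hd\ell^{\alpha-1}+\sum_{\ell>\eps r}Md\ell^{\alpha-1}\lesssim(H+\eps^{8(1-\alpha)}M)d^\alpha\lesssim Hd^\alpha .
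\]
Hence $|\nu(x)-\nu(z)|\lesssim H|x-z|^\alpha$ whenever $|x-z|\le\eps^9r$.

\smallskip
\emph{Step 4: Distant points.} If $|x-z|>\eps^9r$, we follow both particles back to time $t_0$. Their distance changes by a factor of at most $2$, and each normal changes by at most $\eps^{10}$. Therefore
\[
\frac{|\nu(x)-\nu(z)|}{|x-z|^\alpha}\lesssim[\nu(t_0)]_\alpha+\frac{\eps^{10}}{(\eps^9r)^\alpha}=[\nu(t_0)]_\alpha+\eps^{9/8}M\le H .
\]
This completes the proof of \eqref{eq:claim}.
\end{proof}

\subsection{Estimates for the acceleration}\label{sec:acc}
From now on we put
\[
r=\big(\eps_1/(G+K)\big)^{1/\alpha},\qquad\eps_1=\min\{\eps_0,d_0/8\},
\]
which does not depend on $t\in[0,\bar t]$. At each time, $\bN$ and $\bF$ are given by Lemma \ref{lem:chart} with this $r$. They are never differentiated in time.

We first decompose the pressure. For a force $\mathbf g$ let $\Pi\mathbf g$ be the mean-free pressure in the solution of $-\Delta\bv+\nabla q=\mathbf g$, $\Div\bv=0$ in $\Omega$, $\bv|_{\partial\Omega}=0$. The operator $\Pi$ maps $W^{-1,3}(\Omega)$ to $L^3(\Omega)$ and $L^2(\Omega)$ to $W^{1,2}(\Omega)$, cf.~\cite[Section IV.6]{Ga}. Moreover, $\Pi\nabla\pi=\pi$. By \eqref{eq:weak} and \eqref{eq:F} we have $\nabla\pi=\Div(2\mu\bD\bu+\sigma\bF)-\varrho\ba$ in the whole of $\Omega$. Hence
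\begin{equation}\label{eq:pressure}
\pi=\pi_1+\pi_2,\qquad\|\pi_1\|_3\lesssim\|\bL\|_3+r^{-2/3},\qquad\|\pi_2\|_{W^{1,2}}\lesssim\|\ba\|_2 .
\end{equation}
We extend $\pi_2$ to $W^{1,2}(\R^3)$ with comparable norm.

\begin{proposition}\label{prop:acc}
We have $\|\ba\|_2^2+\|\bL\|_3^3\le Pr^{-2}$ on $[0,\bar t]$.
\end{proposition}

\begin{proof}
Let $\bw=\PP\bL^\top\nu=-D_t\nu$ on $\Gamma$, and let $Y$ be as in Lemma \ref{lem:Y}. We set
\[
E=\|\ba\|_2^2+\|\bw\|^2_{L^2(\Gamma)}+\|\bL\|_3^3+Y^2+r^{-2},\qquad\mathfrak g=|\bL|+|\pi_1|+\mathbf 1_{\Omega_-}|\nabla\bN| .
\]
Then $\|\mathfrak g\|_3^3\lesssim E$. We call a term \emph{admissible} if it is bounded by a multiple of $\Lambda E+(\Lambda E)^{1/2}\|\nabla\ba\|_2$. Since $\|\mathfrak g\bL\|_2^2\le\Lambda\|\mathfrak g\|_3^3$, the integrals
\begin{equation}\label{eq:adm}
\int\mathfrak g|\bL||\nabla\ba|\dd x\qquad\text{and}\qquad\int\mathfrak g|\bL|^3\dd x
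\end{equation}
are admissible.

We differentiate \eqref{eq:weak} in time for a field with $D_t\bvarphi=0$ which coincides with $\ba$ at the instant under consideration. In each phase,
\[
D_t\nabla\bvarphi=-\nabla\bvarphi\,\bL,\qquad D_t\bL=\nabla\ba-\bL^2,\qquad\Div\ba=\tr\bL^2,\qquad D_t\tr\bL^2=2\tr(\nabla\ba\,\bL)-2\tr\bL^3 .
\]
The term containing $D_t\pi$ is $-\int D_t\pi\tr\bL^2\dd x$, and we write it by means of $\ddt\int\pi\tr\bL^2\dd x$. The result is
\begin{equation}\label{eq:hoff}
\begin{aligned}
\ddt\int\Big(\frac\varrho2|\ba|^2-\pi\tr\bL^2\Big)\dd x&+\int2\mu|\bD\ba|^2\dd x+\sigma\Sigma\\
&=\int\pi\big(2\tr\bL^3-3\tr(\nabla\ba\,\bL)\big)\dd x+O\Big(\int|\bL|^2|\nabla\ba|\dd x\Big),
\end{aligned}
\end{equation}
where $\Sigma=\ddt\int_\Gamma\tr(\PP\nabla\bvarphi)$.

The last term in \eqref{eq:hoff} and the contribution of $\pi_1$ are admissible by \eqref{eq:adm}. For $\pi_2$ we use Lemma \ref{lem:Y}(a) and the identity $\tr(\nabla\ba\,\bL)=\Div(\bL\ba)$, which holds in the sense of distributions on $\R^3$. They give
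\[
\Big|\int\pi_2\tr\bL^3\dd x\Big|+\Big|\int\pi_2\tr(\nabla\ba\,\bL)\dd x\Big|\lesssim\Lambda\|\nabla\pi_2\|_2(Y+\|\ba\|_2)\lesssim\Lambda E .
\]

We turn to $\Sigma$. We have $D_t\PP=\bw\otimes\nu+\nu\otimes\bw$, and the area element changes at the rate $\tr(\PP\bL)$. Also,
\[
\tr(\PP\nabla\ba\,\bL)=\tr(\PP\nabla\ba\,\PP\bL)+\bw\cdot\nabla\ba\,\nu .
\]
It follows that
\[
\Sigma=\int_\Gamma\bw\cdot\nabla\ba^\top\nu+\int_\Gamma\big(\tr(\PP\nabla\ba)\tr(\PP\bL)-\tr(\PP\nabla\ba\,\PP\bL)\big).
\]
The second integral is admissible by \eqref{eq:null} and \eqref{eq:adm}. For the first one we compute
\[
D_t\bw=\PP\nabla\ba^\top\nu+(D_t\PP)\bL^\top\nu-\PP\bL^\top\bL^\top\nu-\PP\bL^\top\bw .
\]
Since $\bL^\top\nu=\bw+(\nu\cdot\bL\nu)\nu$, the last three terms are $O(\Lambda|\bw|)$. Thus $\Sigma$ equals $\frac12\ddt\int_\Gamma|\bw|^2$ up to admissible terms.

Furthermore,
\[
\ddt\|\bL\|_3^3\le3\int\big(|\bL|^2|\nabla\ba|+|\bL|^4\big)\dd x,\qquad\ddt Y^2\lesssim\Lambda E,
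\]
where the second bound is Lemma \ref{lem:Y}(b). Both right-hand sides are admissible. Finally, \eqref{eq:pressure} and Lemma \ref{lem:Y}(a) show that
\[
\Big|\int\pi\tr\bL^2\dd x\Big|\lesssim\|\bL\|_3^3+r^{-2}+Y\|\ba\|_2 .
\]
For a sufficiently large constant $C_0$ the functional
\[
\mathcal E=\int\Big(\frac\varrho2|\ba|^2-\pi\tr\bL^2\Big)\dd x+\frac\sigma2\int_\Gamma|\bw|^2+C_0\big(\|\bL\|_3^3+Y^2+r^{-2}\big)
\]
is therefore comparable to $E$. Korn's inequality for $\ba\in W^{1,2}_0(\Omega)$ allows us to absorb $\|\nabla\ba\|_2$, and we obtain $\ddt\mathcal E\le C\Lambda\mathcal E$. As $\mathcal E(0)\lesssim r^{-2}$, Gronwall's lemma gives the claim.
\end{proof}

The two propositions can now be combined. Sobolev's embedding gives $U\lesssim1+\sup_t\|\bL\|_3\le Pr^{-2/3}$, and hence
\[
r^{-7/8}\lesssim G+K\le PU\le Pr^{-2/3}.
\]
Since $\frac23<\frac78$, we conclude that $r^{-1}\le P$. Together with \eqref{eq:pressure} and $\|\partial_t\bu\|_2\le\|\ba\|_2+\|\bu\|_6\|\bL\|_3$ this proves
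\begin{equation}\label{eq:low}
r^{-1}+G+U+\sup_{t\le\bar t}\big(\|\ba\|_2+\|\partial_t\bu\|_2+\|\nabla\bu\|_3+\|\pi\|_3+\|\bF\|_6\big)\le P .
\end{equation}

\subsection{Higher regularity}\label{sec:higher}
Let $\Omega'=\{x\in\Omega:\dist(x,\partial\Omega)>d_0/(2K)\}$. This set contains $\Gamma(t)$ for all $t\le\bar t$.

\begin{lemma}\label{lem:holder}
We have $\|\bu\|_{C^{0,1/13}([0,\bar t]\times\Omega')}\le P$.
\end{lemma}

\begin{proof}
Fix a time and a ball $B_s\subset\Omega$ with $s\le r/2$. If $B_s$ does not meet $\Gamma$, let $\mu_0=\mu$. Otherwise let $\mu_0=\mu_\pm$ on the two sides of the tangent plane at a point of $\Gamma\cap B_s$. In both cases $\mu_0$ depends on one Cartesian coordinate only, and $|B_s\cap\{\mu\ne\mu_0\}|\le Ps^{3+\alpha}$.

Let $\bv$ solve the homogeneous system of Lemma \ref{lem:decay} with $\bv=\bu$ on $\partial B_s$. We test this system and \eqref{eq:weak}, rewritten by means of \eqref{eq:F}, with $\bu-\bv$. By \eqref{eq:low},
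\[
\int_{B_s}|\nabla(\bu-\bv)|^2\dd x\lesssim\int_{B_s\cap\{\mu\ne\mu_0\}}|\nabla\bu|^2\dd x+\int_{B_s}\big(|\bF|^2+s^2|\ba|^2\big)\dd x\le P(s^{1+\alpha/3}+s^2)\le Ps^{5/4}.
\]
Lemma \ref{lem:decay} now gives
\[
\int_{B_{\theta s}}|\nabla\bu|^2\dd x\le C\theta^2\int_{B_s}|\nabla\bu|^2\dd x+Ps^{5/4}.
\]
The iteration lemma \cite[Chapter III, Lemma 2.1]{Gi} yields $\int_{B_s(x)}|\nabla\bu|^2\dd x\le Ps^{5/4}$ for $s\le r/2$ and all $x$ within distance $r/2$ of $\Omega'$. By Morrey's lemma, $\bu(t)$ is bounded by $P$ in $C^{0,1/8}$ on the $r/4$-neighbourhood of $\Omega'$. Averaging over $B_s(x)$ and using the bound for $\partial_t\bu$, we obtain
\[
|\bu(t,x)-\bu(t',x)|\le P\big(s^{1/8}+s^{-3/2}|t-t'|\big)\qquad(s\le r/4).
\]
If $|t-t'|^{8/13}\le r/4$ we choose $s=|t-t'|^{8/13}$. Otherwise we use $|\bu|\le P$.
\end{proof}

We now flatten the interface and regard the resulting coefficients as pointwise multipliers which perturb the flat problem. This technique is due to Maz'ya and Shaposhnikova \cite{MS}; see \cite[Section 4]{Br} for the steady Stokes system. Here we have to check that all constants remain polynomial in $K$.

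\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: Flattening.} Let $z\in\Gamma(\bar t)$. We shift $\bar t$ to $0$, use tangent coordinates at $z$, and pass to the Galilean frame moving with the constant velocity $\bu(\bar t,z)$. The equations are unchanged. By Lemma \ref{lem:holder}, the bounds \eqref{eq:low} remain valid near the origin.

Let $\eps>0$ be a small constant to be fixed below, and let $Q_s=(-s^2,0]\times Z_s$. By Lemma \ref{lem:holder} there is $\delta\ge1/P$ such that $|\bu|\le\eps$ in $(-4\delta^2,0]\times Z_{4\delta}$. After decreasing $\delta$, keeping $\delta\ge1/P$, the interface in this cylinder is a graph $h(t,y')$ with
\begin{equation}\label{eq:h}
|h|\le\delta,\qquad|\nabla h|\le\eps,\qquad|\partial_th|\le2,\qquad\|\nabla h\|_{C^{\alpha/2,\alpha}_{t,y}}\le P .
\end{equation}
To see this, start from Lemma \ref{lem:chart} at time $0$ and go backwards. As long as the slope is at most $1$, we have $[\nabla h(t)]_\alpha\le P$ and $|\partial_th|\le2$. Interpolation then gives the last bound in \eqref{eq:h}, so the slope is in fact at most $P\delta^\alpha\le\eps$. No second sheet can enter, because $[\nu]_\alpha\le P$.

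In $Q_{2\delta}$ we set $(\bv,p)(t,y)=(\bu,\pi)(t,y',y_3+h(t,y'))$. Then $\jump\bv=0$, and the chain rule gives
\begin{equation}\label{eq:flattened}
\begin{aligned}
|\varrho\partial_t\bv-\mu\Delta\bv+\nabla p|&\lesssim\eps(|\nabla^2\bv|+|\nabla p|)+(1+|\nabla^2h|)|\nabla\bv|,\\
\Div\bv&=\partial_3(\bv'\cdot\nabla h),\\
\jump{2\mu\bD\bv-p\II}e_3+\sigma\Delta h\,e_3&=\mathcal B(\nabla h)(\nabla\bv^+,\nabla\bv^-,\nabla^2h),\\
\partial_th-v_3&=-\bv'\cdot\nabla h .
\end{aligned}
\end{equation}
Here $\mathcal B$ is a smooth function with values in the linear maps, and $\mathcal B(0)=0$. To obtain the third line, one multiplies the stress condition by $(1+|\nabla h|^2)^{1/2}$ and uses its third component to eliminate $\jump p-\sigma\kappa$ from the first two. We also have $\|\partial_t\bv\|_2+\|p\|_3\le P$ at each time.

\smallskip
\emph{Step 2: Localisation.} Choose cut-offs $\zeta_k$, $k\ge0$, which equal $1$ in $Q_\delta$, are supported in $Q_{2\delta}$, and satisfy $\zeta_{k+1}=1$ near $\operatorname{supp}\zeta_k$. We take each of them to be the product of a function $\zeta'_k(t,y')$ and a function of $y_3$ which equals $1$ near $0$. The derivatives of $\zeta_k$ up to order four are bounded by $P_k$. This symbol denotes quantities of the form $P2^{bk}$ with an absolute constant $b$. Let
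\[
(\bv_k,p_k,h_k)=(\zeta_k\bv,\zeta_kp,\zeta'_kh),\qquad X_k=1+X(\bv_k,p_k,h_k).
\]
On $\operatorname{supp}\zeta_k$ the triple $(\bv,p,h)$ agrees with $(\bv_{k+1},p_{k+1},h_{k+1})$. We interpolate between $X_{k+1}$ and the known bounds for $\bv$ in $L^\infty$, $p$ in $L^\infty L^3$ and $h$ in $L^\infty C^{15/8}$. Using \eqref{eq:traces} and $W^{8/3,6}(\R^2)\hookrightarrow C^{7/3}$, we find
\begin{equation}\label{eq:lower}
\begin{gathered}
\|\nabla\bv_{k+1}\|_{L^6L^6}\le P_kX_{k+1}^{1/2},\qquad\|\nabla\bv^\pm_{k+1}\|_{L^6L^6(\R^2)}\le P_kX_{k+1}^{7/12},\qquad\|p_{k+1}\|_{L^6L^6}\le P_kX_{k+1}^{1/3},\\
\|\bv_{k+1}\|_{\cW^{5/6}}\le P_kX_{k+1}^{5/11},\qquad\|\nabla^2h_{k+1}\|_{L^\infty L^\infty}\le P_kX_{k+1}^{3/11}.
\end{gathered}
\end{equation}
Moreover, \eqref{eq:h} and $\alpha>\frac56$ show that the products of $h$ with derivatives of $\zeta_k'$ are bounded by $P_k$ in $\cW^{11/6}$. The same holds for the corresponding products with $\nabla h$ in $\cW^{5/6}$.

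We apply \eqref{eq:MR} to $(\bv_k,p_k,h_k)$. We claim that every term on its right-hand side is bounded by
\begin{equation}\label{eq:bound}
C\eps(X_k+X_{k+1})+P_kX_{k+1}^{17/22}.
\end{equation}

In the momentum equation the cut-off produces terms of size $P_k(|\bv|+|\nabla\bv|+|p|)$. The claim thus follows from \eqref{eq:flattened} and \eqref{eq:lower}. The worst term is $|\nabla^2h||\nabla\bv|$, which has the exponent $\frac3{11}+\frac12=\frac{17}{22}$.

The divergence is
\[
\Div\bv_k=\partial_3(\bv'_k\cdot\nabla h)+d_k,\qquad d_k=\nabla\zeta_k\cdot\bv-\partial_3\zeta_k\,\bv'\cdot\nabla h .
\]
Its norm in $L^6W^{1,6}(\dot\R^3)$ is estimated in the same way. As $d_k$ has mean zero,
\[
\|\partial_t\Div\bv_k\|_{\dot W^{-1,6}}\lesssim\eps\|\partial_t\bv_k\|_6+\|\bv_k'\cdot\nabla\partial_th\|_6+\|\partial_td_k\|_2 .
\]
By the last line of \eqref{eq:flattened} we have $|\nabla\partial_th|\lesssim|\nabla\bv^+|+|\nabla^2h|$. So \eqref{eq:lower} and $\|\partial_t\bv\|_2\le P$ bound this term by \eqref{eq:bound} as well.

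The stress datum equals
\[
\zeta'_k\mathcal B(\nabla h)(\nabla\bv_{k+1}^+,\nabla\bv^-_{k+1},\nabla^2h_{k+1})+\jump\mu(\bv\otimes\nabla\zeta_k+\nabla\zeta_k\otimes\bv)e_3+\sigma(2\nabla\zeta_k'\cdot\nabla h+h\Delta\zeta_k')e_3 .
\]
The multiplier $\zeta_k'\mathcal B(\nabla h)$ is $O(\eps)$ in $L^\infty$ and bounded by $P_k$ in $C^{\alpha/2,\alpha}_{t,y}$. Hence \eqref{eq:mult}, \eqref{eq:traces} and \eqref{eq:lower} apply to the first term. The other two terms are covered by the lower order bounds above.

Finally, the kinematic datum is $h\,\partial_t\zeta_k'-\bv_k'\cdot\zeta'_{k+1}\nabla h$. Both factors in the last product are bounded by $\eps$, and $\zeta'_{k+1}\nabla h=\nabla h_{k+1}-h\nabla\zeta'_{k+1}$. Thus \eqref{eq:moser} and \eqref{eq:traces} give \eqref{eq:bound}.

For small $\eps$, Young's inequality now yields
\[
X_k\le C\eps X_{k+1}+P2^{5bk}.
\]
Since the solution is smooth, $X_k$ grows at most like a multiple of $2^{bk}$, where we enlarge $b$ if necessary. We fix $\eps$ with $C\eps\le2^{-5b-1}$ and iterate to obtain $X_0\le P$. By \eqref{eq:traces}, this proves (a). It also proves the local form of (b) within distance $\delta/4$ of $\Gamma(\bar t)$, because $W^{5/3,6}\hookrightarrow C^{1,1/6}$ in three dimensions.

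\smallskip
\emph{Step 3: Points away from the interface.} Let $z\in\overline\Omega$ with $\dist(z,\Gamma(\bar t))\ge\delta/8$. The interface moves with speed at most $P$. So it avoids a backward parabolic cylinder at $(\bar t,z)$ of radius at least $1/P$. We choose cut-offs in this cylinder as before, and apply the one-fluid version of \eqref{eq:MR} in $\Omega$ to $(\bv_k,p_k)=(\zeta_k\bu,\zeta_k\pi)$.

The cut-off terms are treated as in Step 2, now with $\Div\bv_k=\nabla\zeta_k\cdot\bu$. The convective term satisfies
\[
\|\zeta_k\bu\cdot\nabla\bu\|_6\le\|\bu\|_{24}\|\nabla\bv_{k+1}\|_8\le P_k\|\bv_{k+1}\|_{W^{2,6}}^{5/12}
\]
by \eqref{eq:low} and the Gagliardo--Nirenberg inequality. The same iteration gives $X_0\le P$.

At most $P$ of the neighbourhoods from Steps 2 and 3 are needed to cover $\overline\Omega$, with overlaps of size at least $1/P$. Summing the local estimates gives (b).
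\end{proof}

\subsection{The continuation criterion}

\begin{proof}[Proof of Theorem \ref{thm:BKM}]
The zero extension of $\bu$ is solenoidal and Lipschitz on $\R^3$. Hence $\nabla\bu$ is obtained from either $\curl\bu$ or $\bD\bu$ by Fourier multipliers which are homogeneous of degree $0$. Under \eqref{eq:crit} the function $\mathfrak b(t)=\|\nabla\bu(t)\|_{\dot B^0_{\infty,\infty}}$ is therefore integrable on $(0,T)$.

Let $t\ge T/2$ and $x\in\Omega_\pm(t)$. By Theorem \ref{thm:main}(a), for every $s\le1/P$ there is a ball $B_s(x_s)\subset\Omega_\pm(t)\cap B_{4s}(x)$. Let $\vartheta_s$ be a standard mollifier supported in $B_s$. Theorem \ref{thm:main}(b), the Littlewood--Paley decomposition and \eqref{eq:energy} give
\[
|\nabla\bu(t,x)|\le Ps^{1/6}+|\nabla\bu(t)*\vartheta_s(x_s)|\le Ps^{1/6}+C\big(1+\mathfrak b(t)\log(2/s)\big).
\]
Choosing $s=P^{-6}$ we find
\[
\ddt\log K=\Lambda\lesssim(1+\mathfrak b)\log K .
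\]
Thus \eqref{eq:crit} implies that $K$ is bounded on $[0,T)$.

Suppose now that $K$ is bounded. Then the constants in Theorem \ref{thm:main} and in \eqref{eq:low} are uniform in time. In particular, $\bu$ is bounded in $W^{1,\infty}$ and Lipschitz in time with values in $L^2$. So $\bu(t)$ and the flow map converge uniformly as $t\uparrow T$. By Theorem \ref{thm:main}(a), $\Gamma(t)$ converges in $C^2$ to an embedded surface $\Gamma(T)\subset\Omega$ of class $W^{8/3,6}$. By (b), the limit $\bu(T)$ lies in $W^{5/3,6}(\Omega\setminus\Gamma(T))$, and the convergence holds in $C^1$ on both sides of the flattened interface. The compatibility conditions from Section \ref{sec:sol} therefore pass to the limit.

The bounds $X_0\le P$ hold on cylinders whose size is independent of $\bar t$. Letting $\bar t\uparrow T$, they show that the solution is strong up to time $T$. The local solution with data $(\bu(T),\Gamma(T))$ provides the extension.

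If no extension exists, it follows that $K(t)\to\infty$ as $t\uparrow T$. By Theorem \ref{thm:main}(b) we have $K'=\Lambda K\le CK^{m+1}$ on $[T/2,T)$. Integration over $(t,T)$ gives $K(t)^{-m}\lesssim T-t$, which is \eqref{eq:rate}.
\end{proof}

\end{document}
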